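\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\PP{\mathbb P}
\def\O{{\mathcal O}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\HH{{\mathcal H}}
\def\e{\varepsilon}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Degrees of symmetric degeneracy loci}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Mathematics Subject Classification 14N05, 14C17, 14M12}

\begin{abstract}
Consider a quadratic form of maximal rank $r>0$, with values in a line
bundle $L$, on a vector bundle $V$ of rank $N$ over a complex
projective variety of dimension $d>N-r$. Graham proved that the rank
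drops somewhere if $S^2V^*\otimes L$ is ample. We strengthen this to
sharp numerical inequalities. The locus where the rank drops carries a
natural cycle class of codimension $N-r+1$. If $H$ and
$(S^2V^*\otimes L)\langle -H\rangle$ are nef, the $H$-degree of this
class is at least $rH^d$. If $V^*$ is globally generated, $H=L$ is
ample, and the rank drops by two only in codimension greater than
$k$, where $1\le k\le d$, the constant $r$ improves to
$r(r+2)\cdots(r+2m-2)/(1\cdot3\cdots(2m-1))$, with
$m=\lceil k/2\rceil$. Both constants are attained for all possible
values of the parameters. The second bound rests on an inequality for
Hilbert series, which is proved in an appendix.
\end{abstract}

\maketitle

\section{Introduction}
This paper gives sharp lower bounds for the degrees of symmetric
degeneracy loci. We begin with the case of matrices. Write $S_r(N)$
for the projective variety of complex symmetric $N\times N$ matrices
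of rank at most $r$. Throughout the paper we put
$$
q=N-r+1;
$$
this is the codimension of $S_{r-1}(N)$ in $S_r(N)$. Graham
\cite{Gra1} proved that every $q$-dimensional closed subvariety of
$S_r(N)$ meets $S_{r-1}(N)$. We show that the intersection is in fact
large. For $k\ge1$ define
$$
\gamma(r,k)=\frac{r(r+2)\cdots(r+2m-2)}{1\cdot3\cdots(2m-1)},
\qquad m=\lceil k/2\rceil .
$$
Thus $\gamma(r,1)=\gamma(r,2)=r$, and for fixed $r$ the number
$\gamma(r,k)$ grows like $k^{(r-1)/2}$.

\begin{Thm}\label{t.application}
Let $2\le r\le N$, and let $X\subset S_r(N)$ be a closed subvariety of
dimension $q$ which meets $S_{r-1}(N)$ in a finite set. For $x$ in
this set, let $e_x$ be the Hilbert--Samuel multiplicity of the ideal
of $r\times r$ minors in $\O_{X,x}$. If $q$ is even, or $q=1$, or $X$
misses $S_{r-2}(N)$, then
$$
\sum_x e_x\ \ge\ \gamma(r,q)\deg X .
$$
In the remaining case the inequality holds with $\gamma(r,q-1)$ in
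place of $\gamma(r,q)$. For $r=2,3,4$ and every $N\ge r$ there is an
$X$ missing $S_{r-2}(N)$ for which equality holds.
\end{Thm}

For $r=N$ this is B\'ezout's theorem. In general it follows from
results about vector bundles, in which the degeneracy locus may have
any dimension. Let $X$ be a projective variety of dimension $d$, let
$V$ be a vector bundle of rank $N$ on $X$, and let $\phi$ be a
quadratic form on $V$ with values in a line bundle $L$. Let $r>0$ be
the maximal rank of $\phi$, and let $X_s$ be the subscheme where the
rank is at most $s$. In Section \ref{s.vb} we define a class
$$
\Delta\in A_{d-q}(X_{r-1}).
$$
If $X_{r-1}$ has pure codimension $q$ and none of its components lies
in $X_{r-2}$, then $\Delta$ is simply the sum of these components,
each counted with the Hilbert--Samuel multiplicity of the ideal of
$r\times r$ minors. Our main results are the next two theorems.

\begin{Thm}\label{t.main}
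Assume that $d>N-r$. Let $H$ be a nef $\Q$-divisor class on $X$ such
that $(S^2V^*\otimes L)\langle-H\rangle$ is nef. Then
$$
\Delta\cdot H^{d-q}\ \ge\ r\,H^d .
$$
For every $N$, $r$ and $d>N-r$, equality holds in an example with $H$
ample.
\end{Thm}

\begin{Thm}\label{t.generated}
Assume that $d>N-r$, that $V^*$ is globally generated, and that $L$ is
ample. Let $1\le k\le d$, and suppose that $X_{r-2}$ is empty or has
codimension greater than $k$. Then
$$
\Delta\cdot L^{d-q}\ \ge\ \gamma(r,k)\,L^d .
$$
For every $N$, $r$, $d$ and $k$ for which these hypotheses can be
satisfied, equality holds in an example with $V$ trivial.
\end{Thm}

The main theorem of \cite{Gra1} says that $X_{r-1}\ne\emptyset$ if
$S^2V^*\otimes L$ is ample and $d>N-r$. In that situation every
sufficiently small ample class $H$ satisfies the hypothesis of Theorem
\ref{t.main}, so Graham's theorem is contained in the following.

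\begin{Cor}\label{c.existence}
In Theorem \ref{t.main}, suppose that $H^d>0$. Then $X_{r-1}$ is
nonempty, of dimension at least $d-q$. If its dimension is $d-q$, and
$Z_i$ are its components of that dimension, with Hilbert--Samuel
multiplicities $e_i$, then
$\sum_i e_i\,(Z_i\cdot H^{d-q})\ge rH^d$.
\end{Cor}

Nonemptiness was first proved by Ilic and Landsberg \cite{IL}, for $r$
even and $X$ smooth and simply connected, following Lazarsfeld's
treatment of maps without symmetry \cite{Laz1}. Graham removed these
restrictions in \cite{Gra1}, and in \cite{Gra2} he extended the result
to certain semiample bundles. Related work on dimension and
connectedness includes \cite{Tu}, \cite{EHU}, \cite{FU} and
\cite{Lod}. The classical formula for the class of $X_{r-1}$
\cite{HT}, whose positivity is due to Fulton and Lazarsfeld \cite{FL},
concerns codimension $\binom{q+1}{2}$, since it does not use the fact
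that the rank is everywhere at most $r$. I do not know of an earlier
lower bound for the degree in codimension $q$ when $1<r<N$.

The proofs in \cite{IL} and \cite{Gra1} use the homology of the
complement of the quadric bundle defined by $\phi$. We work instead
with Chern classes on the bundle of \emph{dual} quadrics. Theorem
\ref{t.main} then follows quickly from the positivity theorem of Bloch
and Gieseker \cite{BG}, and the parity of $r$ plays no role. Theorem
\ref{t.generated} lies deeper. It is proved by counting sections of
sheaves which contain the self-dual bundles of harmonic tensors. The
count uses a push-forward from a product with projective space, a
device taken from Eisenbud and Schreyer \cite{ES}.

The paper is arranged as follows. Section \ref{s.vb} defines $\Delta$
and expresses it in terms of the dual quadrics. The inequalities of
Theorems \ref{t.main} and \ref{t.generated} are proved in Sections
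\ref{s.main} and \ref{s.generated}; the latter also contains the
deduction of the inequalities of Theorem \ref{t.application}. Section
\ref{s.examples} gives the examples of equality and two applications,
and Remark \ref{r.open} lists what is left open. Section
\ref{s.hilbert} is an appendix on Hilbert series, which does not
depend on the rest of the paper.

\medskip

{\em Conventions and notation.} We work over $\C$. Varieties are
reduced and irreducible, and $\Q$-divisors are $\Q$-Cartier. We write
$P(E)$ for the bundle of lines in $E$ and $p$ for its projection. A
line bundle, its first Chern class, and their pullbacks are denoted by
the same letter. We put $c(E-F)=c(E)/c(F)$. If $E$ has rank $s$ and
$\zeta=c_1(\O_{P(E)}(1))$, then $p_*\zeta^{s-1+i}=c_i(-E)$. To say
that $E\langle-H\rangle$ is nef means that $c_1(\O_{P(E^*)}(1))-H$ is
nef.

Two results of \cite{BG} will be used; see also
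\cite[Theorems 4.1.10 and 8.2.1]{Laz2}. First, for any $n\ge1$, a line
bundle on a projective variety acquires an $n$-th root on some finite
cover. Second, if $F$ is a nef bundle and $H$ a nef class on a
projective variety $Z$ of dimension $n$, then
\begin{equation}\label{e.BG}
\int_Z c_i(F)\,H^{n-i}\ge0\qquad(0\le i\le n).
\end{equation}
(The case $i<n$ follows from the case $i=n$ by approximating $H$ by
ample classes and taking complete intersections.)

\section{Vector bundles with degenerate quadratic forms}\label{s.vb}
In this section we define $\Delta$ and write its degree as a sum of
numbers $b_j$. The results needed later are the two formulas for these
numbers in Propositions \ref{p.dual} and \ref{p.modify}.

\subsection{The degeneracy class}
Call a form $\phi$ of maximal rank $r$ over a variety $Y$
\emph{resolved} if its radical at the generic point extends to a
subbundle $K\subset V$. In this case we have an exact sequence
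$$
0\to K\to V\to W\to0,\qquad \rank K=q-1,\quad\rank W=r,
$$
and $\phi$ comes from a generically nondegenerate form on $W$. The
determinant of this form defines an effective Cartier divisor $D$. It
is equal to the scheme $Y_{r-1}$, and its class is
\begin{equation}\label{e.D}
D=2c_1(W^*)+rL .
\end{equation}
The pullback of a resolved form to a variety not mapping into $D$ is
resolved, and $K$, $W$ and $D$ pull back.

\begin{Lemma}\label{l.blowup}
Let $\pi:Y\to X$ be the blow-up of $X$ along $X_{r-1}$. Then $Y$ is a
closed subvariety of the Grassmann bundle of $(q-1)$-planes in $V$,
and $\pi^*\phi$ is resolved, with $K$ the tautological subbundle.
\end{Lemma}

\begin{proof}
The $r\times r$ minors of $\phi$ are the coordinates of a section
$\Lambda^r\phi$ of $S^2(\Lambda^rV^*)\otimes L^{\otimes r}$. Hence $Y$
is the closure of the corresponding section of
$P(S^2(\Lambda^rV^*))$ over $X\smallsetminus X_{r-1}$. At a point of
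rank $r$, the vector $\Lambda^r\phi$ is proportional to the square of
the Pl\"ucker vector of the annihilator of the radical. So this
section, and therefore its closure, lies in the Grassmann bundle,
embedded by the Pl\"ucker and Veronese maps.
\end{proof}

For a resolved form put $a_j=2^jc_j(K^*)$; thus $a_j=0$ for $j<0$ and
for $j\ge q$. With $\pi$ as in the lemma, define
\begin{equation}\label{e.Delta}
\Delta=\pi_*\Bigl(\,\sum_{j=0}^{q-1}a_jL^{q-1-j}\cap[D]\Bigr)
\ \in\ A_{d-q}(X_{r-1}).
\end{equation}
If $x_1,\dots,x_{q-1}$ are the Chern roots of $K^*$, the sum in
\eqref{e.Delta} is $\prod(2x_i+L)$. Therefore $\Delta$ does not change
when $(V,L)$ is replaced by $(V\otimes M,\,L\otimes M^{\otimes2})$ for
a line bundle $M$. If $f:X'\to X$ is a surjective generically finite
morphism of projective varieties, then $f$ lifts to the blow-ups, and
the projection formula gives
\begin{equation}\label{e.cover}
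f_*\Delta(f^*\phi)=(\deg f)\,\Delta(\phi).
\end{equation}

\begin{Prop}\label{p.mult}
Suppose that $\dim X_{r-1}\le d-q$. Let $Z_i$ be the components of
$X_{r-1}$ of dimension $d-q$, and let $e_i$ be the Hilbert--Samuel
multiplicity of the ideal of $X_{r-1}$ in $\O_{X,Z_i}$. Then
$\Delta=\sum m_i[Z_i]$ with $0\le m_i\le e_i$. If
$Z_i\not\subset X_{r-2}$, then $m_i=e_i$.
\end{Prop}

\begin{proof}
Let $z$ be the generic point of $Z_i$. The components of $D$ which
dominate $Z_i$, taken with their multiplicities, define an effective
$(q-1)$-cycle $\Gamma$ on the Grassmannian of $(q-1)$-planes in the
fiber $V_z$. By \cite[Section 4.3]{Ful}, $e_i$ is the coefficient of
$[Z_i]$ in $\pi_*((-D)^{q-1}\cap[D])$. Over a neighborhood of $z$ the
bundles $V$ and $L$ are trivial, so $-D=2c_1(K^*)$ there by
\eqref{e.D}. Hence
$$
m_i=2^{q-1}\int_\Gamma c_{q-1}(K^*),\qquad
e_i=2^{q-1}\int_\Gamma c_1(K^*)^{q-1}.
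$$
The class $c_{q-1}(K^*)$ is a Schubert class, and by Pieri's rule
$c_1(K^*)^{q-1}-c_{q-1}(K^*)$ is a sum of Schubert classes. Schubert
classes are nonnegative on effective cycles, so $0\le m_i\le e_i$.

If $Z_i\not\subset X_{r-2}$, the radical of $\phi_z$ has dimension
$q$, and $\Gamma$ lies in the projective space of its hyperplanes. On
this space $c(K^*)=(1-c_1(K^*))^{-1}$, so $m_i=e_i$.
\end{proof}

\subsection{Chern classes and the dual quadrics}
For the rest of this section, $\phi$ is a resolved form over a
projective variety $Y$ of dimension $d$. For $0\le j\le d$ put
$$
B_j=a_j+(D-L)\,a_{j-1},\qquad b_j=\int_YB_jL^{d-j}.
$$
By \eqref{e.D},
\begin{equation}\label{e.first}
B_0=1,\qquad B_1=2c_1(V^*)+(r-1)L .
\end{equation}
The terms not involving $D$ telescope, so that
\begin{equation}\label{e.telescope}
\sum_{j=0}^kB_jL^{k-j}=a_k+D\sum_{j=0}^{k-1}a_jL^{k-1-j}.
\end{equation}
Since $a_j=0$ for $j\ge q$, it follows that
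\begin{equation}\label{e.sum}
\Delta\cdot L^{d-q}=b_0+b_1+\dots+b_d\qquad\text{if }d\ge q.
\end{equation}

Suppose that $r\ge2$. The adjugate of the form on $W$ is a nonzero
section of
$$
S^2(\Lambda^{r-1}W^*)\otimes L^{\otimes(r-1)}
=S^2W\otimes\O(D)\otimes L^{-1},
$$
that is, a quadratic form on $W^*$. It defines an effective divisor
$$
Z\subset P(W^*),\qquad[Z]=2\zeta+D-L,
$$
where $\zeta=c_1(\O(1))$. Over $Y\smallsetminus D$, the fibers of $Z$
are the dual varieties of the quadrics defined by $\phi$. We regard
$P(W^*)$ as a subvariety of $P(V^*)$, and let $F=V^*/\O(-1)$ be the
tautological quotient bundle on $P(V^*)$.

\begin{Prop}\label{p.dual}
If $r\ge2$, then
$$
B_j\cap[Y]=2^{j-1}p_*\bigl(c_{r-2+j}(F)\cap[Z]\bigr).
$$
If $r=1$, then $B_j=2^jc_j(V^*)$. In either case, if $V^*$ and $L$ are
nef, then $b_j\ge0$ for all $j$.
\end{Prop}

\begin{proof}
Let $r\ge2$. We have $c(F)=c(V^*)/(1-\zeta)$. For $t=0$ or $1$,
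pushing forward from $P(W^*)$ gives
\begin{equation}\label{e.push}
p_*\bigl(\zeta^tc_{r-2+j}(F)\bigr)
=\sum_{i=0}^{r-2+j}c_i(V^*)\,c_{j+t-1-i}(-W^*)
=c_{j+t-1}(V^*-W^*),
\end{equation}
because $j+t-1\le r-2+j$. Since $c(V^*-W^*)=c(K^*)$ and
$[Z]=2\zeta+D-L$, the formula follows. If $r=1$, then
$2c_1(W^*)=D-L$, and the formula follows from
$c(V^*)=(1+c_1(W^*))\,c(K^*)$. A quotient of a nef bundle is nef, so
the last assertion follows from \eqref{e.BG}, applied to the
components of $Z$ or to $Y$.
\end{proof}

\subsection{Nondegenerate modifications}
Let $W_0$ be a bundle of rank $r\ge2$ with a nondegenerate $L$-valued
form. Then $W_0^*$ has a nondegenerate $L^{-1}$-valued form. Its
isotropic lines form a smooth quadric bundle $Q\subset P(W_0^*)$, of
class $2\zeta-L$. We call a homomorphism $\alpha:V\to W_0$
\emph{admissible} if it is generically surjective and if, in each
fiber, the kernel of $\alpha^*:W_0^*\to V^*$ contains no nonzero
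isotropic vector. Each such kernel is then zero or a nonisotropic
line. Hence the form induced on $V$ has maximal rank $r$, and has rank
at least $r-1$ everywhere. There is a converse after a covering.

\begin{Prop}\label{p.modify}
Suppose that $r\ge2$ and $Y_{r-2}=\emptyset$.
\begin{enumerate}
\item After pullback to a smooth projective variety which maps
generically finitely onto $Y$, the form $\phi$ is induced by an
admissible homomorphism $\alpha:V\to W_0$.
\item Whenever $\phi$ is induced by an admissible $\alpha$, the map
$\alpha^*$ defines a morphism $\iota:Q\to P(V^*)$ with
$\iota^*\O(1)=\O(1)$ and $\iota_*[Q]=[Z]$, and
$$
B_j=2^jc_j(V^*-W_0^*)-2^{j-1}L\,c_{j-1}(V^*-W_0^*)
$$
as classes of cycles on $Y$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Pass to a cover on which $\O(D)$ has a square root. Next pass to a
component of the double cover branched along $D$, and resolve
singularities. We may then assume that $Y$ is smooth and that $D=2D_1$
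for an effective divisor $D_1$. Let $W^\#$ be the sheaf of rational
sections $w$ of $W$ with $\phi(w,W)\subset L$, and put
$$
W_0=W+W^\#(-D_1).
$$
The rank is at least $r-1$ everywhere, so locally $W$ has an
orthogonal basis $w_1,\dots,w_r$ in which $\phi(w_i,w_i)$ is a unit
for $i<r$. If $f$ is a local equation of $D_1$, then $\phi(w_r,w_r)$
is a unit times $f^2$. Hence $W_0$ is locally free, with basis
$w_1,\dots,w_{r-1},w_r/f$, and the form on $W_0$ is nondegenerate. Let
$\alpha$ be the composition $V\to W\to W_0$. The kernel of $\alpha^*$
is zero where $f\ne0$. Where $f=0$ it is spanned by the last vector of
the dual basis, which is not isotropic.

(2) Admissibility says that $\O(-1)\to V^*$ vanishes nowhere on $Q$,
and this gives $\iota$. Over $Y\smallsetminus D$ the map $\alpha$
identifies $W$ with $W_0$, so there $\iota$ is an isomorphism onto
$Z$. The adjugate of a matrix of corank at most one is nonzero, so all
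fibers of $Z\to Y$ have dimension $r-2$. The same is true of $Q$.
Therefore neither $Z$ nor $Q$ has a component over $D$, and
$\iota_*[Q]=[Z]$. We may now evaluate the formula of Proposition
\ref{p.dual} on $Q$. Using \eqref{e.push} with $W_0$ in place of $W$,
and $[Q]=2\zeta-L$, we obtain the result.
\end{proof}

\begin{Rem}
In the situation of (2), formula \eqref{e.telescope} shows that the
image of $\Delta$ in $A_*(Y)$ is $2^qc_q(V^*-W_0^*)\cap[Y]$. Apart
from the factor $2^q$, this is the Thom--Porteous class of the locus
where $\alpha$ is not surjective.
\end{Rem}

\section{Proof of Theorem \ref{t.main}}\label{s.main}
By \eqref{e.cover} we may replace $X$ by any projective variety which
maps generically finitely onto it. We may therefore assume that $\phi$
is resolved, and that there is a line bundle $M$ with $2M$ numerically
equivalent to $L-H$. Replacing $(V,L)$ by
$(V\otimes M^{-1},\,L\otimes M^{\otimes(-2)})$ changes neither
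$\Delta$ nor $S^2V^*\otimes L$. So we may assume that $L$ is
numerically equivalent to $H$.

The hypothesis now says that $S^2V^*$ is nef. Its quotient
$\O_{P(V)}(2)$ is then nef, so $V^*$ is nef. By Proposition
\ref{p.dual}, all the $b_j$ are nonnegative. From \eqref{e.sum} and
\eqref{e.first} we obtain
$$
\Delta\cdot H^{d-q}\ \ge\ b_0+b_1
=rH^d+2c_1(V^*)\,H^{d-1}\ \ge\ rH^d .
$$
Equality occurs in Example \ref{x.trivial} below. \qed

\medskip

If $H^d>0$, it follows that $A_{d-q}(X_{r-1})\ne0$, so
$\dim X_{r-1}\ge d-q$. Together with Proposition \ref{p.mult}, this
proves Corollary \ref{c.existence}.

\section{Harmonic tensors and the proof of Theorem \ref{t.generated}}
\label{s.generated}
The preceding proof discarded the numbers $b_j$ with $j\ge2$. To
estimate their contribution, we collect the $b_j$ of a resolved form
on a $d$-dimensional variety into the polynomial
$$
v(\tau)=\sum_{j=0}^d\binom{d+r-2}{d-j}\,b_j\,\tau^j(1-\tau)^{d-j}.
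$$

\begin{Prop}\label{p.key}
Let $\phi$ be a resolved form of maximal rank $r\ge2$ over a
projective variety $Y$ of dimension $d\ge1$, and put
$\delta=\lfloor d/2\rfloor$. Suppose that $Y_{r-2}=\emptyset$, that
$V^*$ is globally generated, and that $L$ is nef. Then
\begin{equation}\label{e.pointwise}
v(\tau)\ \ge\ \binom{d+r-2}{d}(1-\tau^2)^\delta\,L^d
\qquad(0\le\tau\le1),
\end{equation}
and consequently
\begin{equation}\label{e.key}
b_0+\dots+b_d\ \ge\ \gamma(r,d)\,L^d .
\end{equation}
\end{Prop}

\begin{proof}
A generically finite cover multiplies $L^d$ and all the $b_j$ by its
degree. By Proposition \ref{p.modify}, we may assume that $Y$ is
smooth and that $\phi$ is induced by an admissible map
$\alpha:V\to W_0$.

\smallskip
{\em Step 1. We realize the $b_j$ as intersection numbers of nef
divisors.} Let $\Gamma=H^0(Y,V^*)$, let $M$ be the kernel of the
surjection $\Gamma\otimes\O\to V^*$, and let $s=\rank M$. Let
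$U\subset W_0^*\oplus(\Gamma\otimes\O)$ consist of the pairs whose two
components have the same image in $V^*$. There is an exact sequence
$$
0\to M\to U\to W_0^*\to0 .
$$
Thus $U$ is a vector bundle of rank $r+s$, and $c(-U)=c(V^*-W_0^*)$.
Put $\xi=c_1(\O_{P(U)}(1))$. The form on $W_0^*$ pulls back to $U$ and
defines a divisor $\tilde Q\subset P(U)$ of class $2\xi-L$.

Since $\alpha$ is admissible, the map $U\to\Gamma\otimes\O$ kills no
nonzero isotropic vector. Hence $\Gamma^*$ generates $\O(1)$ on
$\tilde Q$. Let $T\subset\tilde Q$ be the zero scheme of $s$ general
elements of $\Gamma^*$. Then $T$ has pure dimension $d+r-2$ and class
$\xi^s(2\xi-L)$, and $\xi$ is nef on $T$. By Proposition
\ref{p.modify}(2),
\begin{equation}\label{e.T}
\int_T\xi^{r-2+j}L^{d-j}
=\int_Y\bigl(2c_j(-U)-L\,c_{j-1}(-U)\bigr)L^{d-j}=2^{1-j}b_j .
\end{equation}
The $s$ elements define a map $U\to\O^{\oplus s}$. Its restriction to
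$M$ is an isomorphism over a dense open set $Y^0$. Over $Y^0$ its
kernel therefore maps isomorphically onto $W_0^*$, and this identifies
$(T,\O_T(1))$ with $(Q,\O_Q(1))$ over $Y^0$.

\smallskip
{\em Step 2. Harmonic tensors.} Regard the form on $W_0^*$ as a map
$\psi:L\to S^2W_0$. For $n\ge2$ put
$$
\HH_n=S^nW_0\big/\psi(L)\cdot S^{n-2}W_0=p_*\O_Q(n).
$$
This is a vector bundle of rank
$$
\binom{n+r-1}{r-1}-\binom{n+r-3}{r-1}=\frac{2n^{r-2}}{(r-2)!}+O(n^{r-3}).
$$
The form on $W_0$ induces a nondegenerate $L^{\otimes n}$-valued form
on $S^nW_0$. Its restriction to $\psi(L)\cdot S^{n-2}W_0$ is also
nondegenerate: in terms of an orthonormal basis of a fiber of $W_0$,
this subspace is real and the form is positive definite. So $\HH_n$ is
isomorphic to the orthogonal complement, the bundle of harmonic
tensors, and
\begin{equation}\label{e.selfdual}
\HH_n^*\otimes L^{\otimes n}\cong\HH_n .
\end{equation}
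The inclusion $W_0\subset U^*$ induces a map $\HH_n\to p_*\O_T(n)$ on
all of $Y$. By Step 1, it is an isomorphism over $Y^0$.

Fix an ample line bundle $A$ on $Y$ and a rational number $\e>0$. Put
$$
\xi_\e=\xi+\e A,\qquad L_\e=L+2\e A .
$$
The class $L_\e$ is ample on $Y$. The class $\xi_\e$ is ample on $T$,
because $\xi$ is nef on $T$ and ample relative to $Y$. Choose a
positive integer $\ell$ such that $\ell\e$ is an integer, the line
bundle $\O_Y(1):=L^{\otimes\ell}\otimes A^{\otimes2\ell\e}$ is very
ample, and $\omega_Y^{-1}(1)$ has a nonzero section. Define
$$
\F_n=\HH_{\ell n}\otimes A^{\otimes\ell n\e},\qquad
\G_n=p_*\O_T(\ell n)\otimes A^{\otimes\ell n\e}.
$$
By \eqref{e.selfdual}, $\F_n^*(n)\cong\F_n$. We therefore have maps
$$
\F_n^*\otimes\omega_Y(n-1)\cong\F_n\otimes\omega_Y(-1)
\longrightarrow\F_n\longrightarrow\G_n ,
$$
both of which are isomorphisms at the generic point.

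For $n\gg0$, Serre vanishing shows that $R^ip_*\O_T(\ell n)=0$ for
$i>0$, and that $H^i(Y,\G_n(-i))=0$ for $1\le i\le d$. Thus $\G_n$ is
$0$-regular in the sense of Castelnuovo and Mumford. It follows that
for \emph{all} $j\ge0$ the sheaf $\G_n(j)$ has no higher cohomology,
and
$$
h^0(\G_n(j))=\chi(n,j):=\chi\bigl(T,\ \ell n\,\xi_\e+\ell j\,L_\e\bigr).
$$
The function $\chi(n,j)$ is a polynomial of total degree $d+r-2$, with
leading form
$$
\frac{\ell^{\,d+r-2}}{(d+r-2)!}\int_T(n\xi_\e+jL_\e)^{d+r-2}.
$$

\smallskip
{\em Step 3. Passage to the limit.} Fix $t>0$, and put $w=t/(1+t)$ and
$$
\theta_j=(1-w)^{n-1}\binom{n-2+j}{j}w^j .
$$
For $n\gg0$, Theorem \ref{t.hilbert} applies to $\F_n$ and $\G_n$,
with $n-1$ in place of $n$. It gives
\begin{equation}\label{e.finite}
(1-w)^d\sum_{j\ge0}\theta_j\,\chi(n,j)\ \ge\
(\rank\F_n)\,\ell^dL_\e^d\binom{n+d-2}{d}\frac{w^\delta+w^{d-\delta}}2 .
\end{equation}
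Differentiating the binomial series $i$ times shows that
$$
\sum_j\theta_j\,j(j-1)\cdots(j-i+1)=(n-1)n\cdots(n+i-2)\,t^i .
$$
Hence $\sum_j\theta_jj^i=(nt)^i+O(n^{i-1})$. Divide \eqref{e.finite}
by $(\ell n)^{d+r-2}$ and let $n\to\infty$. We obtain
$$
\frac{(1-w)^d}{(d+r-2)!}\int_T(\xi_\e+tL_\e)^{d+r-2}\ \ge\
\frac{w^\delta+w^{d-\delta}}{(r-2)!\,d!}\,L_\e^d .
$$
This no longer involves $\ell$, so we may let $\e\to0$. The result is
$$
\int_T(\xi+tL)^{d+r-2}\ \ge\ \binom{d+r-2}{d}
\bigl(t^\delta(1+t)^{d-\delta}+t^{d-\delta}(1+t)^\delta\bigr)L^d .
$$
Now put $t=(1-\tau)/2\tau$, where $0<\tau<1$, and multiply by
$2^{d-1}\tau^d$. By \eqref{e.T}, the left side becomes $v(\tau)$. For
either parity of $d$, the right side becomes that of
\eqref{e.pointwise}. This proves \eqref{e.pointwise}, the endpoints
following by continuity.

\smallskip
{\em Step 4. Integration.} By the beta integral,
$$
(d+r-1)\int_0^1\tau^{r-2}v(\tau)\,d\tau=b_0+\dots+b_d .
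$$
Applied to the right side of \eqref{e.pointwise}, the same operation
gives $L^d$ times
$$
\frac{(r-1)r\cdots(r+d-1)}{d!}\cdot
\frac{2\cdot4\cdots(2\delta)}{(r-1)(r+1)\cdots(r-1+2\delta)}
=\gamma(r,d).
$$
This proves \eqref{e.key}.
\end{proof}

\begin{Lemma}\label{l.equality}
In Proposition \ref{p.key}, suppose that $V$ is trivial. Then equality
holds in \eqref{e.key} if and only if $b_j=0$ for all
$j>\lceil d/2\rceil$.
\end{Lemma}

\begin{proof}
By Step 4, equality holds in \eqref{e.key} exactly when it holds in
\eqref{e.pointwise} for all $\tau$. The stated condition on the $b_j$
says that $(1-\tau)^\delta$ divides $v$, so it is necessary.

For the converse we show that $v$ is even. Since $V$ is trivial, we
have $s=0$ and $T=Q$. Put $\eta=\xi-L/2$. Then $[Q]=2\eta$, and
\eqref{e.T} gives
$$
\tau^{r-2}v(\tau)=2^{d-1}\int_{P(W_0^*)}2\eta\,(\tau\eta+L/2)^{d+r-2}.
$$
So the coefficient of $\tau^i$ in $v$ is a multiple of
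$L^{d-i}\,p_*\eta^{r-1+i}$. Now $p_*\eta^{r-1+i}=c_i(-E)$, where $E$
is the formal twist $W_0^*\otimes L^{1/2}$. Since
$W_0^*\otimes L\cong W_0$, we have $c(E)=c(E^*)$ with rational
coefficients. Therefore $c_i(-E)=0$ for odd $i$, and $v$ is even.

In particular $\deg v\le2\delta$. If $(1-\tau)^\delta$ divides $v$, it
follows that $v=v(0)(1-\tau^2)^\delta$. As
$v(0)=\binom{d+r-2}{d}L^d$, equality holds in \eqref{e.pointwise}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.generated}]
If $r=1$, then $\gamma(r,k)=1$, and the inequality is Theorem
\ref{t.main} with $H=L$. Let $r\ge2$, let $Y$ be the blow-up of Lemma
\ref{l.blowup}, and let $b_j$ be the numbers attached to $Y$. Choose
$\ell$ with $L^{\otimes\ell}$ very ample on $X$. Let $Y'\subset Y$ be
the intersection of the pullbacks of $d-k$ general members of
$|L^{\otimes\ell}|$. Since $k\ge1$, Bertini's theorem shows that $Y'$
is a variety of dimension $k$, not contained in $D$. Its image in $X$
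misses $X_{r-2}$, because $\dim X_{r-2}<d-k$. For $j\le k$, the $j$-th
number attached to $Y'$ is $\ell^{d-k}b_j$. Proposition \ref{p.key},
applied to $Y'$, therefore gives
\begin{equation}\label{e.partial}
b_0+\dots+b_k\ \ge\ \gamma(r,k)\,L^d .
\end{equation}
(The hypothesis $d>N-r$ has not been used so far.) The remaining $b_j$
are nonnegative by Proposition \ref{p.dual}, so the inequality follows
from \eqref{e.sum}. Equality occurs in Examples \ref{x.trivial} and
\ref{x.all}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.application}]
Take $V$ trivial, $L=\O_X(1)$, and $\phi$ the tautological form. By
Proposition \ref{p.mult}, $\sum e_x\ge\deg\Delta$. If $q=1$, apply
Theorem \ref{t.main} with $H=L$. If $X$ misses $S_{r-2}(N)$, apply
Theorem \ref{t.generated} with $k=q$. In all other cases $X_{r-2}$ is
finite, so we may apply it with $k=q-1$; and
$\gamma(r,q-1)=\gamma(r,q)$ when $q$ is even. Equality occurs in
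Example \ref{x.finite}.
\end{proof}

\section{Extremal examples and applications}\label{s.examples}
\subsection{Examples of equality}
In all the examples $V$ is trivial, so $c_i(F)=\zeta^i$ is pulled back
from $\PP^{N-1}$. For $r\ge2$, Proposition \ref{p.dual} then shows
that
\begin{equation}\label{e.vanish}
b_j=0\text{ for }j>m\quad\text{if the image of $Z$ in $\PP^{N-1}$ has
dimension}\le r-2+m .
\end{equation}

\begin{Ex}\label{x.trivial}
Let $X=\PP^d$, with $d\ge q$, and let $L=H=\O(1)$. Let
$\phi=x_0(y_1^2+\dots+y_r^2)$, where $x_0$ is a homogeneous coordinate
on $X$ and the $y_i$ are coordinates on the fibers of $V$. This form
is resolved, $K$ is trivial, and $D=rL$. Hence
$\Delta\cdot L^{d-q}=r$. This gives equality in Theorem \ref{t.main}
for all $N,r,d$, and in Theorem \ref{t.generated} when $r=1$.
\end{Ex}

\begin{Ex}\label{x.all}
Let $r\ge2$. We first note that the hypotheses of Theorem
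\ref{t.generated} force $k\le2q$. This is clear if $d\le2q$. If
$d>2q$, Corollary \ref{c.existence} gives a component $X'$ of
$X_{r-1}$ of dimension at least $d-q\ge q+1$. Either
$X'\subset X_{r-2}$, or the corollary applies to $X'$ with maximal
rank $r-1$. In both cases $X_{r-2}$ is nonempty, of codimension at
most $2q+1$.

Now let $d\ge q$ and $1\le k\le\min(d,2q)$. Put $m=\lceil k/2\rceil$
and $n=r-1+m$, so that $r\le n\le N$. In
$P(S^2\C^n\oplus\C^{d+1})$ consider the variety of points $[A,z]$ with
$\rank A\le r$. The locus where $\rank A\le r-2$ has codimension
$2m+1>k$ in it. Let $X$ be a general linear section of dimension $d$,
let $L=\O_X(1)$, and let $\phi$ be the matrix $A$, bordered with zeros
to size $N\times N$. The hypotheses of Theorem \ref{t.generated} are
satisfied.

The image of $Z$ lies in a linear space of dimension $n-1=r-2+m$, so
$b_j=0$ for $j>m$ by \eqref{e.vanish}. Lemma \ref{l.equality}, applied
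to $Y'$, gives equality in \eqref{e.partial}. Since $m\le k$, we
conclude that $\Delta\cdot L^{d-q}=\gamma(r,k)L^d$.
\end{Ex}

\begin{Ex}\label{x.finite}
For $r=2,3,4$ we give examples in which $X_{r-1}$ is finite. For
$r=3,4$ they come from the classical families of quadrics on Veronese
and Segre varieties (cf.\ \cite{Zak}). Put $m=\lceil q/2\rceil$. Let
$G$ be the Grassmannian of $2$-planes in $\C^{m+2}$, with tautological
subbundle $S$. The table lists a variety $X'$ of dimension $2m$, and a
globally generated bundle $W_0$ on it with a natural nondegenerate
$L$-valued form.
$$
\begin{array}{c|c|c|c|c}
r & X' & W_0 & L & \Sigma\\ \hline
2 & \PP^m\times\PP^m & \O(1,0)\oplus\O(0,1) & \O(1,1) & \PP^m\sqcup\PP^m\\
3 & G & S^2(S^*) & \O(2) & \PP^{m+1}\\
4 & G & S^*\otimes\C^2 & \O(1) & \PP^{m+1}\times\PP^1
\end{array}
$$
The isotropic vectors of $W_0^*$ are, respectively, the vectors in the
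two summands, the squares, and the decomposable tensors. So in each
case $\O_Q(1)$ is pulled back from the space $\Sigma$ in the last
column, which has dimension $r-2+m$.

Let $X=X'$ if $q$ is even, and let $X$ be a general member of $|L|$ if
$q$ is odd. Over $X$ we have $\dim P(W_0^*)=N$ and $\dim Q=N-1$. Hence
$N$ general sections of $W_0$, viewed as sections of $\O(1)$, have
finitely many common zeros on $P(W_0^*)$ and none on $Q$. They define
an admissible map $\O^{\oplus N}\to W_0$ which is surjective outside a
finite set. For the induced form, $X_{r-1}$ is finite and $X_{r-2}$ is
empty. By Proposition \ref{p.modify}(2) and \eqref{e.vanish}, $b_j=0$
for $j>m$. Lemma \ref{l.equality} gives $\deg\Delta=\gamma(r,q)L^q$.

The form defines a morphism $f:X\to S_r(N)$ with $f^*\O(1)=L$, which
is finite because $L$ is ample. By \eqref{e.cover} and Proposition
\ref{p.mult}, equality holds in Theorem \ref{t.application} for
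$f(X)$.
\end{Ex}

\begin{Rem}\label{r.open}
Three questions are not settled here. I do not know whether Theorem
\ref{t.generated} holds for $k\ge3$ when $V^*$ is only nef. I do not
know whether the smaller constant in the last case of Theorem
\ref{t.application} is needed. Finally, the constants in Theorems
\ref{t.main} and \ref{t.generated} are optimal as stated, but in
Examples \ref{x.trivial} and \ref{x.all} the locus $X_{r-1}$ usually
has codimension less than $q$. For $5\le r<N$ I do not claim that the
constant in Theorem \ref{t.application}, where this locus is finite,
is optimal.
\end{Rem}

\subsection{Forms of constant rank, and Hessians}
When $d\le N-r$ the rank may be constant. Our inequality then bounds
the Chern classes of the radical from below.

\begin{Cor}\label{c.constant}
Suppose that $V^*$ is globally generated, that $L$ is ample, and that
$\phi$ has constant rank $r\ge2$, with radical $K$. Then
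$$
2^k\,c_k(K^*)\,L^{d-k}\ \ge\ \gamma(r,k)\,L^d\qquad(1\le k\le d).
$$
\end{Cor}

\begin{proof}
Here $D=0$, so the left side is $b_0+\dots+b_k$ by
\eqref{e.telescope}. Now apply \eqref{e.partial}.
\end{proof}

Finally, let $X\subset\PP^n$ be an irreducible hypersurface of degree
$h\ge3$, with dual variety $X^*$. The Hessian matrix of its equation
is a form on the trivial bundle of rank $n+1$, with values in
$\O_X(h-2)$. Its maximal rank is $r=\dim X^*+2$, and $X_{r-1}$ is
nonempty \cite[Section 5]{Gra1}. Here $q=n-\dim X^*\le\dim X$, so
Theorem \ref{t.main} with $H=L$ gives the following refinement.

\begin{Cor}
The class $\Delta$ of the Hessian of $X$ has degree at least
$$
(\dim X^*+2)\,h\,(h-2)^{\,n-\dim X^*}
$$
in $\PP^n$. \qed
\end{Cor}

\section{Appendix: Hilbert series}\label{s.hilbert}
The purpose of this appendix is to show that a sheaf without higher
cohomology has many sections if it contains both a vector bundle of
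the same rank and a twist of its dual. Finite maps from products of
projective spaces are used in \cite{ES} to construct bundles with
prescribed cohomology. We combine a map of this kind with an argument
modelled on the transference inequalities for the successive minima of
a lattice and its dual.

\begin{Thm}\label{t.hilbert}
Let $Y$ be a smooth projective variety of dimension $d\ge1$, with a
very ample line bundle $\O_Y(1)$. Let $n\ge d+2$ and
$\delta=\lfloor d/2\rfloor$. Let $\F$ be a vector bundle of positive
rank on $Y$, and put $\F'=\F^*\otimes\omega_Y(n)$. Let $\G$ be a
coherent sheaf with $H^i(\G(j))=0$ for all $i>0$ and $j\ge0$. Suppose
that there are maps $\F\to\G$ and $\F'\to\G$ which are isomorphisms at
the generic point. Then for $0<w<1$,
$$
(1-w)^{n+d}\sum_{j\ge0}\binom{n-1+j}{j}h^0(\G(j))\,w^j
\ \ge\ R\,\frac{w^\delta+w^{d-\delta}}2,
$$
where $R=(\rank\F)(\deg Y)\binom{n+d-1}{d}$.
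\end{Thm}

\begin{proof}
Choose $n+d$ general sections of $\O(1,1)$. They define a finite flat
morphism
$$
\mu:Y\times\PP^{n-1}\to\PP:=\PP^{n+d-1},\qquad\mu^*\O(1)=\O(1,1),
$$
of degree $(\deg Y)\binom{n+d-1}{d}$. For a sheaf $\mathcal E$ on $Y$,
write $\widehat{\mathcal E}=\mu_*\mathrm{pr}_1^*\mathcal E$. Then
$\widehat\F$ and $\widehat{\F'}$ are vector bundles of rank $R$, and
their maps to $\widehat\G$ are isomorphisms at the generic point. The
relative dualizing sheaf of $\mu$ is
$$
(\omega_Y\boxtimes\O(-n))\otimes\mu^*\O(n+d)
=\mathrm{pr}_1^*(\omega_Y(n))\otimes\mu^*\O(d).
$$
So duality for $\mu$ gives $(\widehat\F)^*\cong\widehat{\F'}(d)$. The
identity of $\widehat\F$ therefore yields a morphism in the derived
category
$$
\beta:\ \O_\PP\longrightarrow\widehat\F\otimes\widehat{\F'}(d)
\longrightarrow\widehat\G\otimes^{\mathbf L}\widehat\G(d),
$$
whose value at the generic point is a nondegenerate tensor.

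Let $A$ be the homogeneous coordinate ring of $\PP$, and let
$M=\bigoplus_jH^0(\widehat\G(j))$. By the K\"unneth formula, for
$0\le i<n-1$ and all $j$,
$$
H^i(\widehat\G(j))=H^i(Y,\G(j))\otimes H^0(\PP^{n-1},\O(j)).
$$
In particular $M_j=0$ for $j<0$, the $A$-module $M$ is finitely
generated, and the sum in the theorem is its Hilbert series. For
$0<i<n-1$, the first factor vanishes if $j\ge0$ and the second
vanishes if $j<0$. Hence $M$ has depth at least $n$. By the
Auslander--Buchsbaum formula, $M$ has a graded free resolution
$P_\bullet$ of length at most $d$.

The complex
$C_\bullet=\widetilde P_\bullet\otimes\widetilde P_\bullet(d)$
represents $\widehat\G\otimes^{\mathbf L}\widehat\G(d)$. Its terms
$C_0,\dots,C_{2d}$ are sums of line bundles. Since $2d<\dim\PP$, we
have $H^i(C_i)=0$ for all $i>0$. So the map from $H^0(C_0)$ to the
hypercohomology group $\mathbb H^0(C_\bullet)$ is surjective, and
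$\beta$ comes from an element of degree $d$ of $P_0\otimes_AP_0$.

Let $E$ be the fiber of $\widehat\G$ at the generic point. We map
homogeneous elements of $M$ to $E$ by dividing by the appropriate
power of a fixed linear form. We have shown that the nondegenerate
tensor $\beta\in E\otimes E$ is a sum of terms $x\otimes y$, where
$x,y\in M$ are homogeneous and $\deg x+\deg y=d$.

Working upward in degree, choose homogeneous elements
$x_1,\dots,x_R\in M$, of degrees $\lambda_1,\dots,\lambda_R$, with the
following two properties. They form a basis of $E$; and for each $l$,
the image of $M_l$ lies in the span of the $x_i$ with
$\lambda_i\le l$. Then $\beta=\sum\beta_{ij}\,x_i\otimes x_j$, with
$\beta_{ij}=0$ unless $\lambda_i+\lambda_j\le d$. Since
$\det(\beta_{ij})\ne0$, there is a permutation $\sigma$ such that
$\lambda_i+\lambda_{\sigma(i)}\le d$ for all $i$. The function
$\lambda\mapsto w^\lambda$ is decreasing and convex, and the
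$\lambda_i$ are integers. Therefore
$$
\sum_iw^{\lambda_i}
=\frac12\sum_i\bigl(w^{\lambda_i}+w^{\lambda_{\sigma(i)}}\bigr)
\ \ge\ R\,\frac{w^\delta+w^{d-\delta}}2 .
$$
Finally, the $x_i$ generate a free submodule of $M$. So the Hilbert
series of $M$, evaluated at $w$, is at least
$(1-w)^{-(n+d)}\sum_iw^{\lambda_i}$, and the theorem follows.
\end{proof}

\end{document}
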